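\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RX}{\mathbb{R}[\underline{X}]}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Optimal $\ell_1$-approximation by sums of $2d$-powers]{Optimal $\ell_1$-approximation by sums of $2d$-powers of prescribed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{GMW} Ghasemi, Marshall and Wagner show that sums of $2d$-powers are $\ell_1$-dense among the polynomials non-negative on $[-1,1]^n$. We find explicit approximants and the optimal rate. Let $N\ge N_0(n,d)$ be a multiple of $2d$ and let $\Theta_N=1+\sum_i X_i^N$. If $f\ge0$ on $[-1,1]^n$ and $\deg f\le m\le N$, then $f+\frac mN\|f\|_1\Theta_N$ is a sum of $2d$-powers, and the coefficient is best possible up to an absolute constant. This follows from a theorem on polynomials non-negative on all of $\R^n$, for which $m/N$ can be replaced by $C_{n,d}(m/(N\log m))^2$. For $d\ge2$ the latter order is optimal in the whole range $2\le m\le N$. We also show that the closure theorem holds for weak absolute values, for every $d$.
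\end{abstract}

\maketitle

\section{introduction}

Write $\RX$ for $\R[X_1,\dots,X_n]$ and $\|f\|_1$ for the sum of the absolute values of the coefficients of $f$. By a theorem of Berg, Christensen and Ressel \cite{BC}, the $\ell_1$-limits of sums of squares are exactly the members of $\Pos([-1,1]^n)$, the polynomials non-negative on the hypercube. In \cite{GMW} Ghasemi, Marshall and Wagner obtain the same conclusion for the smaller cone $\sum\RX^{2d}$ of sums of $2d$-powers, together with a version for absolute values on commutative semigroups with involution. Their theorem is carried over to real topological algebras in \cite{GK} and \cite{GKM}. These results do not bound the degree of the approximants.

More is known when $d=1$. Put $\Theta_N:=1+X_1^N+\dots+X_n^N$. In \cite{LN} Lasserre and Netzer prove that, for $f\in\Pos([-1,1]^n)$ and $\epsilon>0$, the polynomial $f+\epsilon\Theta_N$ is a sum of squares for all large even $N$. Their argument uses compactness and gives no rate. In \cite{L} Lasserre shows that a best $\ell_1$-approximation by sums of squares has a similar shape. Rates for sums of squares are obtained by Klep, Magron and Sch\"otz \cite{KMS}, for a different perturbation, and by Gribling, de Klerk and Vera \cite{GKV}, for the weaker norm defined by the Chebyshev coefficients. The extension of the Lasserre--Netzer theorem to $d>1$ is left open in \cite[Remark 3.6(v)]{GMW}.

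In the present paper we establish this extension, with the optimal rate. Let $N$ be a multiple of $2d$ which exceeds a bound depending only on $n$ and $d$. We prove that
\begin{equation}\label{i1}
f\ge0\text{ on }[-1,1]^n,\ \deg f\le m\le N\ \Rightarrow\ f+\frac mN\|f\|_1\Theta_N\in\sum\RX^{2d},
\end{equation}
and we determine the best coefficient up to a factor $1+O(1/\log^2N)$, uniformly in $m$; see Corollary \ref{cube}. This is a consequence of our main result, Theorem \ref{main}, which gives, for $m\ge2$,
\begin{equation}\label{i2}
f\ge0\text{ on }\R^n,\ \deg f\le m\le N\ \Rightarrow\ f+C_{n,d}\Big(\frac m{N\log m}\Big)^2\|f\|_1\Theta_N\in\sum\RX^{2d}.
\end{equation}
The case $m=N$ is allowed. Thus a non-negative polynomial of degree $N$ is within relative $\ell_1$-distance $O(1/\log^2N)$ of a sum of $2d$-powers \emph{of the same degree}. For $d\ge2$ the order of magnitude in \eqref{i2} is optimal for all $m$ and $N$, even if arbitrary perturbations of degree at most $N$ are permitted; see Theorem \ref{lower}.

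Section \ref{background} fixes notation and collects some classical facts. The implications \eqref{i1} and \eqref{i2} are proved in Section \ref{poly}, and the optimality of \eqref{i2} in Section \ref{optimality}. Section \ref{general} gives explicit approximants in the semigroup setting of \cite{GMW}. In Section \ref{weak} we extend the closure theorem and the Berg--Maserick theorem to weak absolute values for $d>1$, an extension regarded as unlikely in \cite[Section 5]{GMW}. The proof of one lemma is deferred to Section \ref{appendix}.

\section{background}\label{background}

Fix $n,d\ge1$ and let $N=2dk$. The letters $C,c$ denote positive constants which depend only on $n,d$ and may change from line to line. Let $\RX_N$ be the space of polynomials of degree at most $N$, and put
$$P_N:=\Pos(\R^n)\cap\RX_N,\qquad \Sigma_N:=\sum\RX^{2d}\cap\RX_N.$$
Distances are taken in the $\ell_1$-norm. Leading forms of even powers cannot cancel, so $\Sigma_N$ is generated by the $p^{2d}$ with $\deg p\le k$. It is a closed cone, because the generators with $\|p\|_1=1$ form a compact set whose convex hull avoids $0$.

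We identify $\RX_N$ with the space of forms of degree $N$ in $X_0,\dots,X_n$, so that $\Theta_N=\sum_{i=0}^nX_i^N$. To work \emph{in chart $j$} is to put $X_j=1$ and use the remaining $n$ variables, denoted $x_i$ or, if complex, $z_i$. For a number or a tuple $z$, we write $\br z$ for the maximum of $1$ and the moduli of the entries of $z$.

We need the following form of Hilbert's identity; see \cite{R1}.

\begin{theorem}[Hilbert]\label{hilbert}
For each real form $G$ of degree $2d$ in $Y_1,\dots,Y_p$ there is $\lambda>0$ such that $\lambda(Y_1^2+\dots+Y_p^2)^d\pm G$ are sums of $2d$-powers of real linear forms.
\end{theorem}

\begin{proof}
$(\sum Y_i^2)^d$ is a positive multiple of the integral of $(u\cdot Y)^{2d}$ over the unit sphere. These powers span the forms of degree $2d$, so the integral is an interior point of the cone which they generate.
\end{proof}

Denote by $U$ the Poisson integral of $\log\br t$:
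$$U(x+iv):=\frac1\pi\int_\R\frac{|v|\log\br t}{(t-x)^2+v^2}\,dt\quad(v\ne0),\qquad U(x):=\log\br x.$$
Recall that, in the upper half-plane, the logarithm of the modulus of a polynomial is at most the Poisson integral of its boundary values, with equality if the polynomial has no zeros there.

\begin{lemma}\label{poisson} Let $z=x+iv$ and $\delta>0$.
\begin{enumerate}
\item $\log\br z\le U(z)\le\log(2\br z)$.
\item If $\big||x|-1\big|\le\delta$ and $|v|\le\delta\le2$, then $U(z)\ge\frac{|v|}{25\pi}\log\frac4\delta$.
\item If $|x|\le1-\delta$ and $\delta\le\frac12$, then $U(z)\le C|v|\log\frac1\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $x\ge0$, $v>0$. (1) Use $U\ge0$ and $|t|\le\br t\le|t+i|$. (2) Keep only $t=1+u$, $\delta\le u\le4$, where $\log t\ge u/5$ and $(t-x)^2+v^2\le5u^2$. (3) Here $U(z)\le\frac{2v}\pi\int_0^\infty(u+\delta)^{-2}\log(1+u)\,du$.
\end{proof}

For $r\ge1$ let $E_r$ be the monic polynomial of degree $r$ whose zeros are the zeros of $1+z^{2r}$ in the lower half-plane, and let $E_r^*$ be the polynomial with the conjugate coefficients. The zeros have distance at least $\sin\frac\pi{2r}\ge\frac1r$ from $\R$. On $\R$ we have $|E_r|^2=|E_r^*|^2=1+x^{2r}\ge\br x^{2r}$, so
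\begin{equation}\label{E}
|E_r(z)|=|E_r^*(\bar z)|\ge e^{rU(z)}\qquad(\operatorname{Im}z\ge0).
\end{equation}

\section{polynomial case}\label{poly}

Throughout this section $N$ is sufficiently large in terms of $n$ and $d$. The error in the main theorem is measured by a weighted $\ell_1$-norm. For $f=\sum_{s\in\mathbb N^n}f_s\underline X^s\in\RX_N$ put
$$\omega_N(f):=\sum_s|f_s|\,w(s_1+\dots+s_n),\qquad w(t):=\Big(\frac{t+3}{N\log(t+3)}\Big)^2.$$
On $[0,N]$ the function $w$ is increasing and $N^{-2}\le w\le C/\log^2N$.

We argue by duality. A \emph{state} is a linear map $L:\RX_N\to\R$ such that $L\ge0$ on $\Sigma_N$ and $L(\Theta_N)=1$. The first two lemmas show that states are small on polynomials which are pointwise small in a suitable sense. We then split a positive polynomial by a partition of unity and approximate each piece, in that sense, by a sum of $2d$-powers.

For $d=1$ the first lemma is proved in \cite[Section 4]{LN} by means of the Cauchy--Schwarz inequality, which is not available here.

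\begin{lemma}\label{dom}
If $L:\RX_N\to\R$ is linear and $L\ge0$ on $\Sigma_N$, then $|L(f)|\le CL(\Theta_N)\|f\|_1$ for all $f\in\RX_N$. Consequently, $f\in\Sigma_N$ iff $L(f)\ge0$ for all states $L$.
\end{lemma}

\begin{proof}
Use homogeneous notation. We may assume that the maximum of $|L|$ on the monomials of degree $N$ is $1$, attained at $X^\alpha$. We must show that $L(\Theta_N)\ge c$. For monomials $u,v$ of degree $k$ and $0<t\le1$,
$$0\le L((u\pm tv)^{2d})\le L(u^{2d})\pm2dt\,L(u^{2d-1}v)+4^dt^2.$$
Letting $t\to L(u^{2d})^{1/2}$ gives $|L(u^{2d-1}v)|\le CL(u^{2d})^{1/2}$. In other words, for exponents $\beta,\beta'$ of degree $N$,
\begin{equation}\label{step}
\beta\in2d\,\mathbb N^{n+1},\quad \beta_i'\ge(1-\tfrac1{2d})\beta_i\ \ \forall\, i\quad\Rightarrow\quad|L(X^{\beta'})|\le CL(X^\beta)^{1/2}.
\end{equation}
Choose $l$ with $\alpha_l\ge N/(n+1)$ and put $p=4d(n+1)$. Define exponents $\beta^0,\dots,\beta^p$ of degree $N$ by $\beta^q_i=2d\lfloor q\alpha_i/(2dp)\rfloor$ for $i\ne l$, and put $\beta^{p+1}=\alpha$. Along this sequence the coordinates $i\ne l$ do not decrease. The $l$-th coordinate stays at least $N/(n+1)$, and at each step it drops by at most $N/p+2dn\le N/(2d(n+1))$. So \eqref{step} applies $p+1$ times and yields $1\le CL(X_l^N)^{2^{-p-1}}$. Hence $L(\Theta_N)\ge L(X_l^N)\ge c$. The last assertion follows because $\Sigma_N$ is closed.
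\end{proof}

For a set $\Lambda$ of exponents of degree $N$, put $W_\Lambda(X):=\max_{\beta\in\Lambda}|X^\beta|$. Given integers $N_i\ge0$, $i\ne j$, with $\sum_{i\ne j}(N_i+2d)\le N$, the \emph{box at $j$ with sides $N_i$} is the set $\Lambda$ of exponents $\beta$ of degree $N$ such that $\beta_i\le N_i$ for all $i\ne j$. In chart $j$ one has $W_\Lambda=\prod\br{x_i}^{N_i}$.

\begin{lemma}\label{box}
Suppose $L$ is a state, $\Lambda$ is a box, and $p\in\RX_N$ satisfies $|p|\le W_\Lambda$ on $\R^{n+1}$. Then $|L(p)|\le CN^{2n}$.
\end{lemma}

\begin{proof}
By symmetry we may assume $j=0$. Work in chart $0$ and extend $L$ $\mathbb C$-linearly.

We use the Takenaka--Malmquist basis. For $r\ge1$ let $\zeta_1,\dots,\zeta_{2dr}$ be the list of the zeros of $E_r$, repeated $2d$ times, and put
$$e_l(z):=\sqrt{|\operatorname{Im}\zeta_l|/\pi}\,\prod_{i<l}(z-\bar\zeta_i)\prod_{i>l}(z-\zeta_i).$$
These are unit vectors in $L^2((1+x^{2r})^{-2d}dx)$. They are orthogonal, because for $l<l'$ the rational function $e_{l'}\bar e_l(1+x^{2r})^{-2d}$ is $O(x^{-2})$ and has no pole in the upper half-plane. So they form an orthonormal basis of the polynomials of degree less than $2dr$. Moreover, $e_l/\sqrt r$ is a product of $2d$ polynomials of degree at most $r$, each of modulus at most $(1+x^{2r})^{1/2}$ on $\R$. Indeed, $2d-1$ of the factors can be taken to be $E_r$ or $E_r^*$, and for the remaining one we use $|\operatorname{Im}\zeta_l|\ge1/r$.

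Put $k_i=\lfloor N_i/2d\rfloor+1$ and $G=\prod(1+x_i^{2k_i})$. Then $\sum k_i\le k$ and $N_i<2dk_i$. The hypothesis gives $\deg_{x_i}p\le N_i$ and $\int p^2G^{-2d}\le\int\prod\br{x_i}^{-2}=4^n$. Expand $p$ in the tensor product of the above bases, with $r=k_i$ in the $i$-th variable. There are at most $N^n$ terms, with coefficients of modulus at most $2^n$. Split each univariate factor into its real and imaginary parts. It now suffices to prove $|L(v_1\cdots v_{2d})|\le C$ when each $v_q$ has the form $\prod_iv_{qi}(x_i)$, with $v_{qi}$ real and $v_{qi}^2\le1+x_i^{2k_i}$ on $\R$.

Since $1+x_i^{2k_i}-v_{qi}^2$ is a sum of two squares, $G$ is a sum of $3^n$ squares of polynomials of degree at most $k$, one of which is $v_q$. Summing over $q$, we write $2dG$ as a sum of $2d\cdot3^n$ squares which include $v_1^2,\dots,v_{2d}^2$. Theorem \ref{hilbert} and Lemma \ref{dom} give $|L(v_1\cdots v_{2d})|\le CL(G^d)\le C\|G^d\|_1\le C$.
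\end{proof}

We now fix some parameters. Put
$$r=\Big\lfloor\frac k{8n(n+1)}\Big\rfloor,\qquad R=2dr,\qquad a=\frac{10^{-7}}{dn(n+1)},\qquad A=N^a,$$
and let $Q$, $M$, $J$ be multiples of $2d$ nearest to $N/A$, $A(\log N)^{1/4}$, $A(\log N)^{1/2}$, respectively. Each of the quantities
\begin{equation}\label{scales}
\log N,\quad A,\quad M,\quad J,\quad A\log N
\end{equation}
is of smaller order than the next. We write $u\approx v$ if $|u-v|\le e^{-cA}$. Factors $N^C$ can be absorbed in such a bound. Any sides with $\sum N_i\le\frac n{n+1}N+nR$ define a box. Let $\Lambda_j$ be the box at $j$ with all sides $R$, and put $W_j:=W_{\Lambda_j}$. Finally, let
$$\Omega:=\Big\{x+iv\ \Big|\ |v|\le\frac1{2Q}\Big\}\cup\Big\{x+iv\ \Big|\ |x|\le1-N^{-1/2},\ |v|\le\frac{\log N}Q\Big\}.$$

\begin{lemma}\label{approx}
Suppose $\varphi$ is holomorphic near $\Omega^n$, real on $\R^n$, and
$$|\varphi(z)|\le\br z^{-nr}\exp\Big(\frac r2\sum_iU(z_i)\Big)\quad\text{on }\Omega^n.$$
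Then there is a real polynomial $p$, of degree less than $r$ in each variable, such that $|\varphi-p|\le e^{-cA\log N}\prod\br{x_i}^r$ on $\R^n$. It is obtained from $\varphi$ by a fixed integral operator.
\end{lemma}

\begin{proof}
On $\partial\Omega$ we have $U\ge c(\log N)/Q$. This follows from Lemma \ref{poisson}: use (2) with $\delta=2$ on the horizontal sides of the rectangle, (2) with $\delta=N^{-1/2}$ where $||x|-1|\le N^{-1/2}$, and (1) elsewhere.

For $t\in\partial\Omega$ and real $x$ put $e(x,t)=E_r(x)/E_r(t)$ if $\operatorname{Im}t>0$, and $e(x,t)=E_r^*(x)/E_r^*(t)$ otherwise. Then $(1-e(x,t))/(t-x)$ is a polynomial in $x$ of degree less than $r$, with coefficients bounded in $t$. Put $\psi(t)=\br t^{-r}e^{rU(t)/2}$. Then $|\varphi(z)|\le\prod\psi(z_i)$, $\psi\le1$ on $\R$, and $\psi(t)=O(|t|^{-r/2})$ at infinity. Let $p$ be the real part of
$$\frac1{(2\pi i)^n}\int_{(\partial\Omega)^n}\varphi(t)\prod_{l=1}^n\frac{1-e(x_l,t_l)}{t_l-x_l}\,dt.$$
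Expand the product, and apply Cauchy's formula in each variable for which the term $1$ is chosen. The term without any factor $e$ is $\varphi(x)$. In the other terms each factor $e$ contributes, by \eqref{E}, at most
$$\int_{\partial\Omega}\psi(t)\frac{|e(x_l,t)|}{|t-x_l|}\,|dt|\le CQ\br{x_l}^r\sup_{\partial\Omega}e^{-rU/2}\le e^{-cA\log N}\br{x_l}^r,$$
and each remaining variable contributes at most $1$.
\end{proof}

The next lemma represents all the monomials in one variable, approximately, by means of one family of $2d$-powers. Its third assertion says that the coefficients behave almost like the values of the monomials at a point. The proof is in Section \ref{appendix}.

\begin{lemma}\label{kernel}
There exist a measure space $(\mathcal N,d\nu)$ of mass at most $N^2$, entire functions $\kappa_\nu$ which are real on $\R$, and real numbers $g_0(\nu),\dots,g_N(\nu)$, all measurable in $\nu\in\mathcal N$, with the following properties.
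\begin{enumerate}
\item $|\kappa_\nu|\le Ce^{rU/2}$ on $\Omega$, and $|g_\ell(\nu)|\le Ce^{J/4}$ for $0\le\ell\le N$.
\item $\big|x^\ell-\int g_\ell(\nu)\kappa_\nu(x)^{2d}\,d\nu\big|\le e^{-J/4}\br x^{5N}$ for $x\in\R$ and $0\le\ell\le N$.
\item For each $\nu$ and each $\ell_0\in\{0,N\}$ there are $\lambda>0$ and $\eta\in\R$ such that
$$|\lambda g_\ell(\nu)-\eta^\ell|\le Cw(|\ell-\ell_0|)\br\eta^\ell\qquad(0\le\ell\le N).$$
\end{enumerate}
\end{lemma}

Our partition of unity consists of Bernstein polynomials in the functions $\sigma_i:=X_i^Q/(X_0^Q+\dots+X_n^Q)$. For $\mu\in\mathbb N^{n+1}$ with $\mu_0+\dots+\mu_n=M$ put
$$B_\mu:=\binom M\mu\sigma_0^{\mu_0}\cdots\sigma_n^{\mu_n}.$$
There are at most $N^n$ such functions, and $\sum_\mu B_\mu=1$. Since $2d$ divides $Q$ and $M$, we have $B_\mu=b_\mu^{2d}$ for a real rational function $b_\mu$.

Each $z\in\Omega$ satisfies $\operatorname{Re}z^Q\ge\frac12|z|^Q-\frac1{2n}$, because either $|z|\le1-\frac12N^{-1/2}$, or one of $\pm z$ has argument at most $1/Q$ in absolute value. Hence, in any chart $j$, we have $\operatorname{Re}\sum_{i=0}^nz_i^Q\ge\frac12\sum_{i=0}^n|z_i|^Q$ on $\Omega^n$, where $z_j=1$. So $b_\mu$ is holomorphic near $\Omega^n$, and
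\begin{equation}\label{B}
|B_\mu(z)|\le C^M\prod_{i=0}^n\big(|z_i|/\br z\big)^{Q\mu_i}\le C^M\br z^{-Q\mu_j}\quad\text{on }\Omega^n.
\end{equation}
Call $j$ \emph{admissible} for $\mu$ if $Q\mu_j\ge5nN$. Fix an index $j(\mu)$ at which $\mu_j$ is largest; it is admissible. If $j$ is admissible and $X^\alpha$ has degree $N$, then \eqref{scales}, \eqref{B} and Lemma \ref{approx} in chart $j$ provide $p_{\mu,j,\alpha}\in\RX_N$ with
\begin{equation}\label{p}
|B_\mu X^\alpha-p_{\mu,j,\alpha}|\le e^{-A}W_j.
\end{equation}
Here and below, an inequality proved in one chart extends to $\R^{n+1}\setminus\{0\}$ by homogeneity and continuity.

\begin{lemma}\label{patch}
$L(X^\alpha)\approx\sum_\mu L(p_{\mu,j(\mu),\alpha})$ for every state $L$ and every monomial $X^\alpha$ of degree $N$.
\end{lemma}

\begin{proof}
We first show that the chart does not matter:
\begin{equation}\label{chart}
L(p_{\mu,j,\alpha})\approx L(p_{\mu,l,\alpha})\quad\text{if $j$ and $l$ are both admissible for }\mu.
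\end{equation}
Let $j\ne l$. In chart $j$ the function $B_\mu z^\alpha z_l^{-N/2}$ is holomorphic near $\Omega^n$ and, by \eqref{B}, bounded by $C^M\br z^{-nr}$. Approximate it by Lemma \ref{approx} and multiply by $x_l^{N/2}$. This gives $q\in\RX_N$ with $|B_\mu X^\alpha-q|\le e^{-A}W_\Gamma$, where $\Gamma$ consists of the exponents with $N/2\le\beta_l\le N/2+R$ and $\beta_i\le R$ for $i\ne j,l$. The set $\Gamma\cup\Lambda_j$ lies in the box at $j$ with $l$-th side $N/2+R$ and other sides $R$. Likewise $\Gamma\cup\Lambda_l$ lies in the box at $l$ with $j$-th side $N/2+R$ and other sides $R$. By \eqref{p} and Lemma \ref{box}, both sides of \eqref{chart} are $\approx L(q)$.

Now fix $l$ with $\alpha_l\ge N/(n+1)$. Suppose $l$ is not admissible for $\mu$, so that $\mu_l\le CA$. Put $j=j(\mu)$, $u=\lfloor R/Q\rfloor$ and $v=\lceil N/Q\rceil$. Both $u$ and $v$ lie between $cA$ and $CA$. Let $\mu'$ be obtained from $\mu$ by adding $u$ to $\mu_l$ and subtracting $v$ from $\mu_j$. At real points $\binom{M+u-v}{\mu'}\sigma^{\mu'}\le1$. Comparing the multinomial coefficients, we get
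$$B_\mu\sigma_l^u\le\Big(\frac M{\mu_j-v}\Big)^v\Big(\frac{\mu_l+u}{M-v}\Big)^u\sigma_j^v\le C^A\Big(\frac AM\Big)^{cA}\sigma_j^v.$$
With $\rho=\max_i|X_i|$ we have $\sigma_i\le(|X_i|/\rho)^Q\le(n+1)\sigma_i$. Since $A/M\to0$, it follows that
\begin{equation}\label{far}
B_\mu\,(|X_l|/\rho)^R\le e^{-A}(|X_j|/\rho)^N.
\end{equation}

This has two consequences. First, $\alpha_l\ge R$, so $|B_\mu X^\alpha|\le e^{-A}W_j$. By \eqref{p} and Lemma \ref{box}, $L(p_{\mu,j(\mu),\alpha})\approx0$ whenever $l$ is not admissible for $\mu$. Secondly, let $\Lambda\supseteq\Lambda_l$ be the box at $l$ with sides $\alpha_i+R$. In chart $l$, \eqref{far} gives $B_\mu\le e^{-A}\br x^R$, so $|B_\mu X^\alpha|\le e^{-A}W_\Lambda$ for these $\mu$. Writing $\sum'$ for the sum over the $\mu$ for which $l$ is admissible, we deduce from $\sum B_\mu=1$ and \eqref{p} that
$$\Big|X^\alpha-{\sum}'p_{\mu,l,\alpha}\Big|\le N^ne^{-A}W_\Lambda.$$
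Thus $L(X^\alpha)\approx\sum'L(p_{\mu,l,\alpha})$, by Lemma \ref{box}. Combine this with \eqref{chart} and the first consequence.
\end{proof}

\begin{theorem}\label{main}
For all $n,d\ge1$ there exist $N_0$ and $C$ such that, if $N\ge N_0$ is a multiple of $2d$ and $f\in\RX_N$ is non-negative on $\R^n$, then
$$f+C\omega_N(f)\,\Theta_N\in\sum\RX^{2d}.$$
\end{theorem}

\begin{proof}
Let $L$ be a state. We claim that, for a suitable constant $C_1=C_1(n,d)$ and all $h=\sum h_\alpha X^\alpha\in\RX_N$,
\begin{equation}\label{claim}
h\ge C_1\omega_N(h)\Theta_N\text{ on }\R^{n+1}\quad\Rightarrow\quad L(h)\ge-e^{-cA}\|h\|_1.
\end{equation}
Assume $\|h\|_1=1$. By Lemma \ref{patch} it suffices to fix $\mu$, put $j=j(\mu)$ and $p=\sum_\alpha h_\alpha p_{\mu,j,\alpha}$, and prove that $L(p)\ge-e^{-cA}$.

Work in chart $j$. For $\nu=(\nu_i)_{i\ne j}\in\mathcal N^n$ put
$$\tilde h(\nu):=\sum_\alpha h_\alpha\prod_{i\ne j}g_{\alpha_i}(\nu_i),\qquad\varphi_\nu(z):=b_\mu(z)\prod_{i\ne j}\kappa_{\nu_i}(z_i).$$
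Apply Lemma \ref{kernel}(3) to each $\nu_i$, with $\ell_0=N$ if $i=0$ and $\ell_0=0$ otherwise, obtaining $\lambda_i$ and $\eta_i$. In both cases $|\alpha_i-\ell_0|\le\alpha_1+\dots+\alpha_n$. Since $w\le1$ and $\prod\br{\eta_i}^{\alpha_i}\le\Theta_N(\eta)$, there is a constant $C_1$ such that
$$\Big|\tilde h(\nu)\prod_{i\ne j}\lambda_i-h(\eta)\Big|\le C_1\omega_N(h)\Theta_N(\eta).$$
With this $C_1$, the hypothesis of \eqref{claim} gives $\tilde h\ge0$ on $\mathcal N^n$.

By \eqref{B} and Lemma \ref{kernel}(2),
$$\Big|B_\mu h-\int\tilde h(\nu)\varphi_\nu^{2d}\,d\nu\Big|\le C^Me^{-J/4}\quad\text{on }\R^n.$$
By \eqref{B} and Lemma \ref{kernel}(1), Lemma \ref{approx} applies to $C^{-M}\varphi_\nu$, and in particular $|\varphi_\nu|\le C^M$ on $\R^n$. We obtain real polynomials $q_\nu$ of degree at most $nr\le k$, measurable in $\nu$, with
$$|\varphi_\nu^{2d}-q_\nu^{2d}|\le C^Me^{-cA\log N}W_j.$$
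Put $q=\int\tilde h(\nu)q_\nu^{2d}\,d\nu$. Then $L(q)\ge0$. Since $\int\tilde h\,d\nu\le CN^{2n}e^{nJ/4}$, the last two estimates, together with \eqref{scales} and \eqref{p}, give $|p-q|\le3e^{-A}W_j$. By Lemma \ref{box}, $L(p)\approx L(q)$. This proves \eqref{claim}.

Now put $h=f+2C_1\omega_N(f)\Theta_N$. Since $\omega_N(\Theta_N)\le C/\log^2N$, we have $\omega_N(h)\le2\omega_N(f)$, so \eqref{claim} applies. Also $\|h\|_1\le N^2\omega_N(h)$, so $L(h)\ge-\omega_N(f)$. Thus every state is non-negative on $h+\omega_N(f)\Theta_N$, and Lemma \ref{dom} completes the proof.
\end{proof}

Since $\omega_N(f)\le w(\deg f)\|f\|_1$, this proves \eqref{i2}. It also reduces the approximation of an arbitrary $f\in\RX_N$ to a question about non-negativity. Denote by $\epsilon_N(f)$, respectively $\epsilon_N^+(f)$, the least $\epsilon\ge0$ such that $f+\epsilon\Theta_N$ lies in $\Sigma_N$, respectively $P_N$.

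\begin{cor}\label{transfer}
For $N$ as in Theorem \ref{main} and every $f\in\RX_N$,
\begin{gather*}
\epsilon_N^+(f)\le\epsilon_N(f)\le\Big(1+\frac C{\log^2N}\Big)\epsilon_N^+(f)+C\omega_N(f),\\
\dist(f,P_N)\le\dist(f,\Sigma_N)\le\Big(1+\frac C{\log^2N}\Big)\dist(f,P_N)+C\omega_N(f).
\end{gather*}
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $F=f+\epsilon_N^+(f)\Theta_N$, respectively to a point $F$ of $P_N$ nearest to $f$, and use $\omega_N(F)\le\omega_N(f)+C\|F-f\|_1/\log^2N$.
\end{proof}

For $1\le m\le N$ put
$$\gamma(m,N):=\sup_{t\ge1}\frac{t^m-1}{2(t^N+1)},\qquad\text{so that}\qquad\frac m{8N}\le\gamma(m,N)\le\frac m{2N}.$$
For the lower bound take $t=e^{1/N}$. For the upper bound use $t^m-1\le\frac mN(t^N-1)$.

\begin{cor}\label{cube}
Suppose $N\ge N_0(n,d)$ is a multiple of $2d$ and $1\le m\le N$. Then
$$\gamma(m,N)\le\sup_f\frac{\epsilon_N(f)}{\|f\|_1}\le\Big(1+\frac C{\log^2N}\Big)\gamma(m,N),$$
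where $f$ ranges over the non-zero members of $\Pos([-1,1]^n)$ of degree at most $m$. In particular, $f+\frac mN\|f\|_1\Theta_N\in\sum\RX^{2d}$ for each such $f$.
\end{cor}

\begin{proof}
A point outside the hypercube has the form $t\underline x$ with $t>1$ and $\max|x_i|=1$. At this point $\Theta_N\ge1+t^N$. Estimating term by term,
$$f(t\underline x)\ge f(t\underline x)-\tfrac12(t^m+1)f(\underline x)\ge-\tfrac12(t^m-1)\|f\|_1.$$
So $\epsilon_N^+(f)\le\gamma(m,N)\|f\|_1$, with equality for $f=1-X_1^m$. Since $u/\log^2u\le CN/\log^2N$ for $3\le u\le N+3$, we have $w(m)\le C\gamma(m,N)/\log^2N$. Apply Corollary \ref{transfer}, enlarging $N_0$ for the last assertion.
\end{proof}

\begin{rem}
(i) Letting $N\to\infty$ in Corollary \ref{cube} recovers the $\ell_1$-density theorem of \cite{GMW}, without Jacobi's representation theorem, and answers the question in \cite[Remark 3.6(v)]{GMW}.

(ii) Other perturbations cannot improve the order $m/N$. Evaluation at the point $(e^{1/N},0,\dots,0)$ shows that $\dist(1-X_1^m,P_N)\ge m/(eN)$. The case $m=2$ is essentially an example of Reznick recorded in \cite{LN}.

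(iii) Some lower bound on $N$ is necessary. If $d=2$ and $N=4$, then $(1-X_1^2)^2+\epsilon\Theta_4$ is never in $\Sigma_4$, because its coefficient of $X_1^2$ is negative. The value of $N_0$ which comes out of our proof is very large.
\end{rem}

\section{optimality}\label{optimality}

Our goal in this section is to show that the weight $w$ in Theorem \ref{main} has the correct order, logarithm included.

\begin{theorem}\label{lower}
Suppose $d\ge2$, $N\ge N_0(n,d)$ is a multiple of $2d$, and $2\le m\le N$. Then
$$c\Big(\frac m{N\log m}\Big)^2\le\sup_f\frac{\dist(f,\Sigma_N)}{\|f\|_1}\le C\Big(\frac m{N\log m}\Big)^2,$$
where $f$ ranges over the non-zero members of $\Pos(\R^n)$ of degree at most $m$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{main}. For the lower bound take $f=(2X_1^q-1)^2$, where $q=\lfloor m/2\rfloor$, so $\|f\|_1=9$. Setting the other variables equal to $0$, we may assume $n=1$. The zero $x_0=2^{-1/q}$ of $f$ satisfies $\frac12\le x_0\le1-\frac1m$. Put $T=4N\log m\ge2m$ and $D=(m/T)^2$. Suppose $\|f-\sum_jp_j^{2d}\|_1=\epsilon\le D$, with $\deg p_j\le k$. We must show that $\epsilon\ge cD$.

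Regard $p=(p_j)$ as a vector valued polynomial, and let $|\cdot|$ denote the $\ell_{2d}$-norm of a vector. On $\R$ we have $f(x)\le m^2(x-x_0)^2\br x^N$ and $\big||p(x)|^{2d}-f(x)\big|\le\epsilon\br x^N$, so
$$|p(x)|\le D^{1/2d}\,|T(x-x_0)+i|\,\br x^k.$$
Applying the Poisson inequality to $u\circ p$, for each complex linear functional $u$ of norm $1$, we get
$$|p(\bar z)|=|p(z)|\le D^{1/2d}\,|T(z-x_0)+i|\,e^{kU(z)}\qquad(\operatorname{Im}z\ge0).$$
On the disc $|z-x_0|\le1/T$, Lemma \ref{poisson}(3) with $\delta=1/(2m)$ gives $kU\le C$, so $|p|\le CD^{1/2d}$ there. By Cauchy's estimate,
$$|p(x_0+t/T)|\le|p(x_0)|+CtD^{1/2d}\le\epsilon^{1/2d}+CtD^{1/2d}\qquad(0<t\le\tfrac12).$$
On the other hand $f(x_0+t/T)\ge(qt/T)^2\ge t^2D/9$. Hence $t^2D/9\le C\epsilon+Ct^{2d}D$. Since $2d>2$, a sufficiently small fixed $t$ gives $\epsilon\ge cD$.
\end{proof}

\begin{rem}
If $d=1$ and $n=1$ then $P_N=\Sigma_N$, so the hypothesis $d\ge2$ cannot be omitted. We do not claim that Theorem \ref{main} is optimal for $d=1$. The two-sided estimate in Corollary \ref{cube} holds for every $d\ge1$.
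\end{rem}

\section{general case}\label{general}

Corollary \ref{cube} passes to arbitrary algebras, at the cost of control of the constant.

\begin{theorem}\label{algebra}
Let $\mathcal A$ be a commutative $\R$-algebra with $1$, generated by a subset $V$. Let $\mathcal K$ be the set of unital $\R$-algebra homomorphisms $\alpha:\mathcal A\to\R$ with $|\alpha|\le1$ on $V$. Suppose $f\in\mathcal A$, $\alpha(f)\ge0$ for all $\alpha\in\mathcal K$, and $\epsilon>0$. Then there exist $u_1,\dots,u_n\in V$ and $\lambda>0$ such that, for all large multiples $N$ of $2d$,
$$f+\epsilon+\frac\lambda N\sum_{i=1}^nu_i^N\in\sum\mathcal A^{2d}.$$
\end{theorem}

\begin{proof}
Write $\mathcal A=\R[X_u\mid u\in V]/I$ and lift $f$ to a polynomial $F$. The compact subset of $[-1,1]^V$ on which $F\le-\epsilon/2$ contains no common zero of $I$. Hence there is a sum $G$ of squares of elements of $I$ such that $F+G+\epsilon/2\ge0$ on $[-1,1]^V$. This polynomial involves finitely many variables. Apply Corollary \ref{cube} to it, reduce modulo $I$, and take $N$ so large that $\lambda/N\le\epsilon/2$.
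\end{proof}

We recall the setting of \cite{GMW}. Let $S$ be a commutative semigroup with $1$ and involution $*$, and let $A_S$ be the $\R$-algebra of elements of $\mathbb C[S]$ fixed by $\sum f_ss\mapsto\sum\overline{f_s}s^*$. For $\phi:S\to\R_{\ge0}$ put $\|f\|_\phi:=\sum|f_s|\phi(s)$. Let $\mathcal K_\phi$ be the set of unital $*$-homomorphisms $\alpha:\mathbb C[S]\to\mathbb C$ with $|\alpha(s)|\le\phi(s)$ on $S$, and let $\Pos(\mathcal K_\phi)$ consist of the elements of $A_S$ on which all these $\alpha$ are non-negative. One calls $\phi$ an \emph{absolute value} if it is submultiplicative, $\phi(s^*)=\phi(s)$ for all $s$, and $\phi(1)\ge1$.

\begin{rem}
Let $\phi$ be an absolute value and let $V$ be the unit ball of $\|\cdot\|_\phi$ in $A_S$. Then $\mathcal K=\mathcal K_\phi$, as one sees from $|\alpha(s)|^2=\alpha(ss^*)$ and $\phi(ss^*)\le\phi(s)^2$. Also $\|u_i^N\|_\phi\le1$. So Theorem \ref{algebra} supplies approximants of Lasserre--Netzer type for the general density theorem \cite[Theorem 4.3]{GMW}.
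\end{rem}

\section{Berg-Maserick result}\label{weak}

A \emph{weak absolute value} is a function $\phi:S\to\R_{\ge0}$ for which one requires only that $\phi(ss^*)\le\phi(s)^2$ for all $s$. For such $\phi$, the closure of $\sum A_S^2$ with respect to $\|\cdot\|_\phi$ is $\Pos(\mathcal K_\phi)$, and each continuous linear functional on $A_S$ which is non-negative on squares is represented by a unique positive Radon measure on $\mathcal K_\phi$; see \cite[Theorem 2.1]{BM} and \cite[Corollaries 5.2 and 5.3]{GMW}.

\begin{cor}
Suppose $\phi$ is a weak absolute value on $S$ and $d\ge1$. Every $\|\cdot\|_\phi$-continuous linear map $L:A_S\to\R$ which is non-negative on $\sum A_S^{2d}$ is represented by a unique positive Radon measure on $\mathcal K_\phi$. The closure of $\sum A_S^{2d}$ with respect to $\|\cdot\|_\phi$ is $\Pos(\mathcal K_\phi)$.
\end{cor}

\begin{proof}
By the results just quoted and the Hahn--Banach theorem, it suffices to show that any such $L$ is non-negative on squares. For $s\in S$ put $u=s+s^*$, $u'=i(s-s^*)$ and $t=(ss^*)^d$. Then $u^2+u'^2=4ss^*$. The binary form $(Y^2+Y'^2)^k-Y^{2k}$ is a sum of two squares. So Theorem \ref{hilbert} in three variables gives $L(u^{2dk})\le C4^{dk}L(t^k)$, with $C$ independent of $k$, and the same holds for $u'$. Since $t^*=t$, we have $\phi(t^k)\le\phi(t)^k$ when $k$ is a power of $2$. By the continuity of $L$, the numbers $L(u^N)$ and $L(u'^N)$ therefore grow at most exponentially along the sequence $N=2d\cdot2^j$.

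The elements $u,u'$ span $A_S$. So any $p\in A_S$ can be written as $\ell(u_1,\dots,u_n)$, where $\ell$ is a linear form and the $u_i$ are such elements, rescaled so that $L(u_i^N)$ is bounded along this sequence. Theorem \ref{main}, applied to $\ell^2$, gives
$$L(p^2)\ge-C\omega_N(\ell^2)\,L\Big(1+\sum_iu_i^N\Big).$$
The right side tends to $0$ along the sequence.
\end{proof}

\section{appendix}\label{appendix}

We prove Lemma \ref{kernel}, keeping the conventions of Section \ref{poly}. The idea of obtaining certificates of positivity by inverting a positive kernel goes back to Reznick \cite{R2}; see also \cite{FF}, \cite{LS} and \cite{KMS}. Our kernel is a product of sinc functions, as in the construction of Ingham \cite{I}. Its width varies with the position: it is about $1/N$ in the middle of $[-1,1]$, and Lemma \ref{poisson}(2) allows it to be as small as $1/(N\log N)$ near $\pm1$. This accounts for the logarithm in $w$.

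Put $H=1+\frac12+\dots+\frac1J$, so that $c\log N\le H\le2a\log N$. With $\sinc s=(\sin s)/s$, define
$$\kappa(s):=c_0\sinc^2s\,\prod_{i=1}^J\sinc\frac s{iH},\qquad K:=\kappa^{2d},$$
where $c_0>0$ is chosen so that $\int_\R K=1$. On $[-1,1]$ the product over $i$ is at least $1-\sum1/(6i^2)>\frac12$, so $c_0\le C$. Hence $|\kappa(s)|\le Ce^{3|\operatorname{Im}s|}$ on $\mathbb C$. For real $s$ the modulus of the product is at most $j!(H/|s|)^j$ for each $0\le j\le J$, and so it is at most $2^{-J}$ if $|s|\ge2JH$. The product occurs at least twice in $K$. Thus, for $0\le j\le J$,
\begin{equation}\label{mom}
\int_\R|s|^j(1+s^2)K\,ds\le Cj!H^j,\qquad\int_{|s|\ge2JH}|s|^jK\,ds\le C2^{-J}j!H^j.
\end{equation}
The even polynomial $\hat K(t):=\sum_{j<J}\frac{t^j}{j!}\int s^jK\,ds$ therefore satisfies $|\hat K-1|\le CH^{-2}$ on the disc $|t|\le1/(2H)$. By Cauchy's estimate, $1/\hat K=\sum\theta_jt^j$ with
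\begin{equation}\label{theta}
\theta_0=1,\qquad\theta_1=0,\qquad|\theta_j|\le C(2H)^{j-2}\quad(j\ge2).
\end{equation}
For a smooth function $u$ put $\tilde u:=\sum_{j<J}\theta_ju^{(j)}$. On polynomials of degree less than $J$, convolution with $K$ is the operator $\hat K(d/ds)$, so $K*\tilde u=u$ for such $u$.

\begin{lemma}\label{invert}
Suppose $|u^{(j)}|\le(4H)^{-j}$ on an interval $I$, for $0\le j\le J$. Then $|\tilde u|\le C$ on $I$. If $[s-2JH,s+2JH]\subseteq I$, then
$$\Big|u(s)-\int_I\tilde u(t)K(s-t)\,dt\Big|\le C2^{-J}.$$
\end{lemma}

\begin{proof}
The first assertion is clear from \eqref{theta}. Let $p$ be the Taylor polynomial of $u$ at $s$ of degree $J-1$, so that $u(s)=(K*\tilde p)(s)$. Then
\begin{align*}
|\tilde u(t)-\tilde p(t)|&\le C(4H)^{-J}\sum_{j<J}(2H)^j\frac{|t-s|^{J-j}}{(J-j)!}&&(t\in I),\\
|\tilde p(t)|&\le C\sum_{j<J}(4H)^{-j}\frac{|t-s|^j}{j!}&&(t\in\R).
\end{align*}
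Integrate these bounds against $K(s-t)$, over $I$ and over $\R\setminus I$ respectively, using \eqref{mom}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
For $|y|\le1+2N^{-1/3}$ put
\begin{gather*}
\delta=\delta(y):=\max\{1-|y|,N^{-1/4}\},\qquad T=T(y):=\frac r{500}\log\frac2\delta,\\
I_y:=\Big\{\xi\in\R\ \Big|\ |\xi-y|\le2N^{-1/3},\ |\xi|\le1+\frac J{4N}\Big\}.
\end{gather*}
Note that $cN\le T\le CN\log N$. Let $\mathcal N$ be the set of pairs $\nu=(y,\xi)$ with $\xi\in I_y$, and let $d\nu=\sqrt{N/\pi}\,T\,d\xi\,dy$. Its mass is at most $N^2$. Define
$$\kappa_\nu(z):=e^{-N(z-y)^2/2d}\,\kappa(T(z-\xi)),\qquad g_\ell(\nu):=\sum_{j<J}\theta_jT^{-j}\frac{d^j}{d\xi^j}\xi^\ell.$$
Call $y$ \emph{outer} if $\delta=N^{-1/4}$ and \emph{inner} otherwise. If $y$ is outer then $T\ge r(\log N)/2000\ge16NH$, by the choice of $a$. If $y$ is inner then $|\xi|\le1-\delta/2$ whenever $|\xi-y|\le2N^{-1/3}$, and $16HJ\le\delta T$. In both cases
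\begin{equation}\label{der}
\Big|\frac{d^j}{d\xi^j}\xi^\ell\Big|\le e^{J/4}\Big(\frac T{4H}\Big)^j\qquad(\xi\in I_y,\ 0\le j\le J,\ 0\le\ell\le N).
\end{equation}
Indeed, the left side is at most $e^{J/4}N^j$, which suffices for outer $y$. For inner $y$ it is at most $(2J/\delta)^j$, by Cauchy's estimate. So Lemma \ref{invert} applies to $u(t)=e^{-J/4}(t/T)^\ell$ on the interval $T\cdot I_y$.

(1) The bound on $g_\ell$ follows from Lemma \ref{invert}. For $z=x+iv\in\Omega$ we have $Nv^2\le1$, so
$$|\kappa_\nu(z)|\le C\exp\big(3T|v|-N(x-y)^2/2d\big).$$
If $|x-y|>N^{-1/4}$ this is at most $C$, since $T|v|\le CA\log^2N$. Otherwise $||x|-1|\le2\delta$, and Lemma \ref{poisson}(2), applied with $2\delta$, gives $3T|v|\le rU(z)/2$.

(2) The integral in question equals
$$\int\sqrt{N/\pi}\,e^{-N(x-y)^2}\Big(\int_{I_y}g_\ell(y,\xi)\,TK(T(x-\xi))\,d\xi\Big)dy,$$
and the expression in parentheses is always at most $Ce^{J/4}$ in modulus. Suppose $|x|\le1+J/(8N)$. Every $y$ with $|y-x|\le N^{-1/3}$ lies in the range of integration, and for such $y$ the interval $I_y$ contains $[x-2JH/T,x+2JH/T]$; for outer $y$ use $2JH/T\le J/(8N)$. By Lemma \ref{invert}, the expression in parentheses then differs from $x^\ell$ by at most $Ce^{J/4}2^{-J}$. The remaining $y\in\R$ have Gaussian mass at most $\exp(-N^{1/3})$. So the total error is at most $Ce^{J/4}2^{-J}\le e^{-J/4}$. If instead $|x|>1+J/(8N)$, then $|x|^N\ge e^{J/9}$, and the error is at most $|x|^N+Ce^{J/4}\le e^{-J/4}|x|^{5N}$.

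(3) Suppose $y$ is inner. Take $\lambda=1$ and $\eta=\xi$. On the disc $|z|\le1-\delta/4$ the second derivative of $z^\ell$ is at most $C\ell^2e^{-\ell\delta/4}$ in modulus. Cauchy's estimate on a disc of radius $\delta/4$ about $\xi$, together with \eqref{theta}, gives
$$|g_\ell(\nu)-\xi^\ell|\le C\frac{\ell^2e^{-\ell\delta/4}}{T^2}\sum_{j\ge2}\Big(\frac{8HJ}{\delta T}\Big)^{j-2}\le C\frac{\ell^2e^{-\ell\delta/4}}{T^2}.$$
If $\delta>(\ell+3)^{-1/2}$, this is at most $CN^{-2}\le Cw(0)$. Otherwise $T\ge cN\log(\ell+3)$ and $\ell\le N^{1/2}$, so it is at most $Cw(\ell)\le Cw(N-\ell)$. Either way (3) holds for both values of $\ell_0$.

Suppose $y$ is outer. Then $|\xi|\ge\frac9{10}$ and $g_\ell(\nu)=\xi^\ell\rho(\ell)$, where
$$\rho(t):=\sum_{j<J}\theta_j(T\xi)^{-j}\,t(t-1)\cdots(t-j+1).$$
For complex $t$ with $|t|\le2N$, \eqref{theta} and $T\ge16NH$ give
$$|\rho(t)-1|\le C\sum_{j\ge2}(2H)^{j-2}(4N/T)^j\le C/\log^2N.$$
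So $\log\rho$ is holomorphic on this disc and real on its real diameter, and $|(\log\rho)''|\le C/(N\log N)^2$ on $[0,N]$. Let $t\mapsto b_0+b_1t$ be the tangent line to $\log\rho$ at $\ell_0$, and take $\lambda=e^{-b_0}$, $\eta=e^{b_1}\xi$. Then $\lambda g_\ell(\nu)=\eta^\ell e^\tau$, where
$$|\tau|\le C\frac{(\ell-\ell_0)^2}{(N\log N)^2}\le Cw(|\ell-\ell_0|).$$
This proves (3).
\end{proof}

\end{document}
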